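\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\p}{\partial}
\newcommand{\aeq}{\mathrel{\overset{\to}{=}}}
\newcommand{\dn}{d_{\mathcal{N}}}
\newcommand{\dk}[1]{d_{\mathcal{N}}^{(#1)}}
\newcommand{\db}{d_{\operatorname{B}}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\dgm}{\operatorname{Dgm}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\title{Three-Point Stability of Persistent Path Homology}
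\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chowdhury and M\'emoli proved that persistent path homology is stable with respect to the network distance, which records the worst error among all the weights. We prove the same inequality, in every dimension and over every field, for a pseudometric that tests only three weights at a time and can be arbitrarily smaller. As a consequence, the original bound survives when any fraction less than one third of the weights, counted locally, is missing. The number three and the fraction one third are optimal in each positive dimension, and no such dimension-free statement holds for the Rips or Dowker filtrations. For weights missing at random and coefficients of characteristic zero, we find the required density of observations up to a logarithmic factor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

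Network data are seldom complete. A connection that exists may go unrecorded, and when the data are converted to dissimilarities, an unrecorded connection receives a large weight. One would like a topological summary of a network to tolerate such errors. In this paper we study this question for \emph{persistent path homology} (PPH), which Chowdhury and M\'emoli \cite{CM} built from the path homology of Grigor'yan, Lin, Muranov and Yau \cite{GLMY}.

\subsubsection*{Stability under uniform perturbations.}
A \emph{network} is a nonempty finite set $X$ with a function $A_X:X\times X\to\R_+$ that vanishes exactly on the diagonal. Neither symmetry nor the triangle inequality is assumed. A \emph{correspondence} between networks $X$ and $Y$ is a set $R\subseteq X\times Y$ that projects onto both factors, and one puts
\[
\dis(R):=\max_{(x,y),(x',y')\in R}|A_X(x,x')-A_Y(y,y')|,\qquad \dn(X,Y):=\tfrac12\min_R\dis(R).
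\]
Write $\dgm_p(X)$ for the $p$-dimensional path persistence diagram of $X$, and $\db$ for the bottleneck distance. The stability theorem of \cite{CM} is the inequality
\begin{equation}\label{eq:old}
\db(\dgm_p(X),\dgm_p(Y))\le 2\dn(X,Y).
\end{equation}
It has since been developed in several directions:
\begin{itemize}
\item Zhang \cite{Zhang} treats weighted digraphs and path complexes that are related by a homotopy equivalence.
\item Kapulkin and Koyanagi \cite{KK} prove stability for filtered path complexes and hypergraphs, and recover the theorem of \cite{CM} as a special case.
\item Stability theorems are known for the grounded \cite{CHT} and extended \cite{SXZ} variants of PPH.
\end{itemize}
The interleavings in these works are induced by maps of vertices. For networks, \eqref{eq:old} is the same bound that holds for the Rips and Dowker filtrations, and a single missing weight can make it vacuous.

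\subsubsection*{A special feature of path homology.}
A Rips simplex constrains all pairs of its vertices, whereas an allowed path constrains only consecutive ones. One effect of this difference is known from magnitude homology. Gu \cite{Gu} showed that \emph{pawful} graphs, which are undirected graphs of diameter at most two in which certain triples have a common neighbor, are diagonal; see also \cite{TY}. By a theorem of Asao \cite{Asao}, their reduced path homology then vanishes in all dimensions. This applies to random graphs of edge density at least $((3+\varepsilon)\log n/n)^{1/3}$ \cite{AHK}. Those results compare a graph with a point. We show that a condition on triples can compare two arbitrary directed networks.

\subsection{Our contributions}

For a correspondence $R$, write $R(x):=\{y:(x,y)\in R\}$. The condition $\dis(R)\le\eta$ asks every point of $R(x)$ to satisfy every constraint. We ask only that any $k$ constraints be satisfied by some point of $R(x)$, which may depend on the constraints.

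\begin{definition}\label{def:dk}
Let $k\ge1$. The \emph{$k$-point distortion} $\dis_k(R)$ is the least $\eta\ge0$ such that the following statement holds, and also holds with $X$ and $Y$ exchanged. For all $x\in X$, all $(x_1,y_1),\dots,(x_k,y_k)\in R$ (repetitions allowed) and all $0\le j\le k$, there is $y\in R(x)$ with
\[
A_Y(y_i,y)\le A_X(x_i,x)+\eta\quad(i\le j),\qquad A_Y(y,y_i)\le A_X(x,x_i)+\eta\quad(i>j).
\]
The \emph{$k$-point network distance} is $\dk{k}(X,Y):=\frac12\min_R\dis_k(R)$.
\end{definition}

These are pseudometrics, and $\dk1\le\dk2\le\dk3\le\dots\le\dn$. The ratio $\dn/\dk{k}$ is unbounded for each $k$ (\S\ref{sec:dist}). Our main result strengthens \eqref{eq:old} as follows.

\begin{theorem}[Three-point stability]\label{thm:main}
Let $X,Y$ be networks. Over any field and for every $p\in\Z_+$,
\[
\db(\dgm_p(X),\dgm_p(Y))\le 2\dk3(X,Y).
\]
\end{theorem}

To model missing data, let $J\subseteq Y\times Y$ be a set of \emph{observed} pairs containing the diagonal. A \emph{$J$-inflation} of $Y$ is a network $\wt Y=(Y,\wt A)$ with $\wt A=A_Y$ on $J$ and $\wt A\ge A_Y$ elsewhere. For instance, every unobserved weight could be replaced by a large constant. We call $J$ \emph{$q$-random} if it contains each off-diagonal pair independently with probability $q$. We also allow the symmetric model, in which $(y,y')$ and $(y',y)$ are observed together.

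\begin{theorem}[Stability with missing weights]\label{thm:missing}
Let $R$ be a correspondence between networks $X$ and $Y$. Put $m:=\min_x|R(x)|$ and $n:=\max(|X|,|Y|,2)$, and consider the assertion
\begin{equation}\label{eq:missing}
\db(\dgm_p(X),\dgm_p(\wt Y))\le\dis(R)\quad\text{for all $p\in\Z_+$ and all $J$-inflations $\wt Y$ of $Y$.}
\end{equation}
\begin{enumerate}
\item Suppose that for all $x\in X$ and $y\in Y$, each of the sets
\[
\{w\in R(x):(y,w)\notin J\},\qquad\{w\in R(x):(w,y)\notin J\}
\]
has fewer than $|R(x)|/3$ elements. Then \eqref{eq:missing} holds over any field.
\item There is an absolute constant $C$ with the following property. For $q$-random $J$, \eqref{eq:missing} holds with probability at least $1-1/n$ over any field if $mq^3\ge C\log n$, and over fields of characteristic zero if $mq^2\ge C\log n$.
\end{enumerate}
\end{theorem}

The case $J=Y\times Y$ is \eqref{eq:old}. For another case, let $X=Y$ be a metric space and let $R(x)$ be the closed $\varepsilon$-ball about $x$. If each point loses its weights to and from less than a third of each $\varepsilon$-ball, then every diagram moves by at most $2\varepsilon$.

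The next theorem shows that ``three'' and ``one third'' are optimal in every positive dimension, and that the condition on $mq^2$ is optimal up to the logarithm.

\begin{theorem}[Sharpness]\label{thm:sharp}
Fix any field and any $L>1$.
\begin{enumerate}
\item For each $p\ge1$ there are $X,Y,R,J$ and a $J$-inflation $\wt Y$ such that $\dis(R)=1$, the sets in Theorem \ref{thm:missing}(1) have at most $|R(x)|/3$ elements, $2\dk2(X,\wt Y)\le1$, and
\[
\db(\dgm_p(X),\dgm_p(\wt Y))=(L-1)/2.
\]
\item For each $m\ge2$ there are $X,Y,R$ with $\dis(R)=1$, all $|R(x)|=m$, and $n=O(m\log m)$, such that the following holds. If $mq^2\le1/4$ and $J$ is $q$-random, then with probability tending to $1$ as $m\to\infty$, some $J$-inflation satisfies $\db(\dgm_3(X),\dgm_3(\wt Y))\ge L-1$.
\end{enumerate}
\end{theorem}

Our interleavings are constructed on chains. The main tool is a fiber theorem (Theorem \ref{thm:fiber}), which says that a digraph map induces isomorphisms on path homology if the lifts of each walk form a highly connected simplicial complex.

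\subsection{Organization of the paper}
\S\ref{sec:back} recalls PPH and rewrites it in terms of walks. \S\ref{sec:dist} gives the basic properties of $\dk{k}$. We prove the fiber theorem in \S\ref{sec:fiber}, the deterministic stability results in \S\ref{sec:stab}, and the random ones in \S\ref{sec:random}. The examples for Theorem \ref{thm:sharp} are in \S\ref{sec:examples}.

\subsection{Notation}
Coefficients lie in a field $\K$, and all homology is reduced, as in \cite{CM}. We write $\Z_+$ and $\R_+$ for the nonnegative integers and reals, and $[p]:=\{0,\dots,p\}$. Digraphs are finite and have no loops. The notation $x\aeq x'$ means that $x=x'$ or that $(x,x')$ is an edge. A \emph{digraph map} is a map of vertices that preserves $\aeq$.

\section{Background on Persistent Path Homology}\label{sec:back}

\subsection{Path homology and persistence}
Let $G$ be a digraph. For $p\ge-1$, let $\Lambda_p$ be the vector space with basis the sequences $\sigma=[x_0,\dots,x_p]$ of vertices, so that $\Lambda_{-1}$ is spanned by the empty sequence. Let $d_i$ delete the entry $x_i$, and put $\p:=\sum_i(-1)^id_i$. A sequence is \emph{irregular} if two consecutive entries agree, and \emph{regular} otherwise. The irregular sequences span a subcomplex $\mathcal I_\bullet$, and we let $\pi:\Lambda_\bullet\to\Lambda_\bullet/\mathcal I_\bullet$ be the quotient map.

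Call $\sigma$ a \emph{walk} if $x_0\aeq x_1\aeq\cdots\aeq x_p$, and let $W_p=W_p(G)\subseteq\Lambda_p$ be the span of the walks. Then $\mathcal A_p:=\pi(W_p)$ is the space of allowed paths. \emph{Path homology} \cite{GLMY} is the homology of the complex $\Omega_p:=\mathcal A_p\cap\p^{-1}\mathcal A_{p-1}$, that is,
\[
H_p(G)=(\mathcal A_p\cap\ker\p)/(\mathcal A_p\cap\p\mathcal A_{p+1}).
\]
A digraph map $f$ acts entrywise by a chain map $f_*$, which induces a map $f_\#$ on path homology.

For a network $X$ and $\delta\in\R_+$, let $\G_X^\delta$ be the digraph on $X$ in which $x\aeq x'$ if and only if $A_X(x,x')\le\delta$. The spaces $H_p(\G_X^\delta)$ and the maps induced by inclusion form a persistent vector space $\mathcal H_p(X)$, which we extend by zero to $\delta<0$. Its diagram is $\dgm_p(X)$.

An \emph{$\eta$-interleaving} of persistent vector spaces $U,V$ consists of maps $U^\delta\to V^{\delta+\eta}$ and $V^\delta\to U^{\delta+\eta}$ that commute with the structure maps and whose composites, in either order, are structure maps. By the algebraic stability theorem \cite{CCGGO}, the diagrams of $\eta$-interleaved persistent vector spaces are at bottleneck distance at most $\eta$.

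\subsection{Path homology in terms of walks}
We will need to work in $\Lambda_\bullet$ instead of its quotient. The following proposition permits this. Its proof is the usual normalization argument, with a check that walks are preserved.

\begin{proposition}\label{prop:walks}
For every $p\in\Z_+$, the map $\pi$ induces a natural isomorphism
\[
(W_p\cap\ker\p)/(W_p\cap\p W_{p+1})\cong H_p(G).
\]
\end{proposition}

\begin{proof}
Let $e_i$ double the entry $x_i$ of a sequence. For irregular $\sigma$, let $i(\sigma)$ be the least $i$ with $x_i=x_{i+1}$, and put $h\sigma:=(-1)^{i(\sigma)}e_{i(\sigma)}\sigma$. For regular $\sigma$, put $h\sigma:=0$. Then $hW_p\subseteq W_{p+1}$, and $\Theta:=\id-\p h-h\p$ is a chain map with $\pi\Theta=\pi$.

\begin{claim}
$\Theta W_p\subseteq W_p$ and $\Theta^p\mathcal I_p=0$.
\end{claim}
\begin{proof}
If $\sigma$ is a regular walk, then $hd_j\sigma\ne0$ only if $x_{j-1}=x_{j+1}$, and in that case $d_j\sigma$ is a walk. So $\Theta\sigma\in W_p$.

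Now let $\sigma$ be irregular, with $i=i(\sigma)$. The faces $i,i+1,i+2$ of $h\sigma$ contribute $\sigma$ to $\p h\sigma$. The faces $i,i+1$ of $\sigma$ cancel each other. For $j\ge i+2$, the $j$th term of $h\p\sigma$ cancels the $(j+1)$st term of $\p h\sigma$. Hence
\[
\Theta\sigma=-\sum_{j<i}(-1)^j\big((-1)^ie_{i-1}d_j\sigma+hd_j\sigma\big).
\]
The $j$th summand vanishes unless $j\ge1$ and $x_{j-1}=x_{j+1}$. In that case both of its sequences have their first repetition at $j-1<i$, and both are walks if $\sigma$ is one. Since $i(\sigma)\le p-1$, the claim follows.
\end{proof}

Suppose $z\in W_p$ and $\pi z$ is a cycle. Then $\p z\in\mathcal I_{p-1}$, so $\Theta^pz\in W_p$ is a cycle with image $\pi z$. This proves surjectivity. Next suppose that $z\in W_p$ is a cycle and $\pi z=\p\pi c$ with $c\in W_{p+1}$. Then $z-\p c\in\mathcal I_p$, so $\Theta^pz=\p\Theta^pc$. Therefore
\[
z=\p\Big(\Theta^pc+\sum_{0\le j<p}h\Theta^jz\Big)\in\p W_{p+1}.\qedhere
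\]
\end{proof}

From now on we compute path homology with walks. Concatenation of sequences satisfies $\p(\alpha\cdot\beta)=\p\alpha\cdot\beta\pm\alpha\cdot\p\beta$. Thus a concatenation of cycles is a cycle. Also, if a vertex $o$ satisfies $o\aeq x$ for all $x$, then $H_\bullet(G)=0$, because $z=\p(o\cdot z)$ for every cycle $z$.

\section{The $k$-Point Network Distances}\label{sec:dist}

\begin{proposition}
Each $\dk{k}$ is a pseudometric, and $\dk{k}\le\dk{k+1}\le\dn$.
\end{proposition}

\begin{proof}
Repeating a constraint gives $\dis_k(R)\le\dis_{k+1}(R)$. For $\eta=\dis(R)$, every $y\in R(x)$ satisfies the inequalities of Definition \ref{def:dk}, so $\dis_{k+1}(R)\le\dis(R)$. In particular $\dk{k}(X,X)=0$. Symmetry holds by definition.

Let $R\subseteq X\times Y$ and $R'\subseteq Y\times Z$ be correspondences. Given $x\in X$ and $k$ pairs $(x_i,z_i)\in R'\circ R$, choose $y_i$ with $(x_i,y_i)\in R$ and $(y_i,z_i)\in R'$. Apply the definition first to obtain $y\in R(x)$ from the pairs $(x_i,y_i)$, and then to obtain $z\in R'(y)$ from the pairs $(y_i,z_i)$. The errors add. The same argument works from $Z$ to $X$, so $\dis_k(R'\circ R)\le\dis_k(R)+\dis_k(R')$.
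\end{proof}

\begin{example}
Let $X$ be a point, and let $Y$ consist of $N\ge2$ pairs of antipodal points, with weight $L>1$ between antipodes and weight $1$ between all other distinct points. Then $2\dn(X,Y)=L$. On the other hand, $2\dk{k}(X,Y)\le1$ for $k<2N$, since any $k$ points omit the antipode of some point.

For $1\le\delta<L$, the Rips complex of $Y$ is the boundary of a cross-polytope, a sphere $S^{N-1}$. The Dowker complex, whose simplices are the sets lying within $\delta$ of a common point, consists of all proper subsets of $Y$ and is a sphere $S^{2N-2}$. Both filtrations therefore have a bar $[1,L)$. So there is no $k$ for which either of them is stable with respect to $\dk{k}$ in all dimensions. With $N=2$, the Rips analogue of Theorem \ref{thm:main} already fails for $p=1$.
\end{example}

\begin{remark}
If both networks satisfy the triangle inequality, then $\dn\le2\dk2$, so Theorem \ref{thm:main} gains at most a factor of two over \eqref{eq:old}. Indeed, for $(x,y),(x',y')\in R$ and $\eta=\dis_2(R)$, some $w\in R(x')$ has $A_Y(y,w)\le A_X(x,x')+\eta$ and $A_Y(w,y')\le\eta$. The unbounded gain concerns general networks, among them metric spaces with missing weights.
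\end{remark}

\section{A Fiber Theorem for Path Homology}\label{sec:fiber}

\subsection{Layered complexes}

\begin{definition}
Let $V_0,\dots,V_p$ be finite sets, and let $E_i\subseteq V_{i-1}\times V_i$ for $1\le i\le p$. The associated \emph{layered complex} is the following simplicial complex on $V_0\sqcup\dots\sqcup V_p$. A simplex contains at most one vertex $v_i$ from each layer $V_i$, and $(v_{i-1},v_i)\in E_i$ whenever both of these vertices are present. A layered complex with $p+1$ layers is \emph{spherical} if its reduced homology over $\K$ vanishes in all dimensions $-1\le j<p$.
\end{definition}

There are no constraints between nonconsecutive layers. If $E_i=V_{i-1}\times V_i$, we call the $i$th step \emph{free}. The complex is then the join of the layered complexes on the two sides of that step. By the K\"unneth formula, a join of spherical layered complexes is spherical.

The next proposition is where the number three enters. It is a form of the shellability of totally semimodular posets \cite{BW}, and we give a direct proof.

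\begin{proposition}\label{prop:three}
A layered complex $K$ with nonempty layers is spherical if it satisfies the following condition, in which references to $V_{-1}$ and $V_{p+1}$ are omitted.
\begin{itemize}
\item[(T)] For all $i\in[p]$, $a,b\in V_{i-1}$ and $c\in V_{i+1}$, there is $v\in V_i$ with $(a,v),(b,v)\in E_i$ and $(v,c)\in E_{i+1}$.
\end{itemize}
\end{proposition}

\begin{proof}
For a subset $U$ of a layer, let $N(U)$ be its set of neighbors in the next layer. For nonempty $U\subseteq V_0$, let $K[U]$ be the subcomplex induced on $U\sqcup N(U)\sqcup V_2\sqcup\dots\sqcup V_p$. By (T) with $i=0$, we have $K[V_0]=K$. We show by induction on $p$, and then on $|U|$, that $\wt H_j(K[U])=0$ for $j<p$.

If $p=0$, then $K[U]$ is nonempty, as required. If $|U|=1$, then $K[U]$ is a cone. Otherwise write $U=U'\sqcup\{b\}$, so that $K[U]=K[U']\cup K[\{b\}]$. The intersection of these two subcomplexes is induced on $Q\sqcup V_2\sqcup\dots\sqcup V_p$, where $Q:=N(U')\cap N(\{b\})$. By (T) with $i=1$, the set $Q$ is nonempty, and $N(Q)=V_2$ if $p\ge2$. So the intersection is $K'[Q]$, where $K'$ is the layered complex on $V_1,\dots,V_p$. Since $K'$ satisfies (T), the homology of $K'[Q]$ vanishes below dimension $p-1$. The Mayer--Vietoris sequence completes the induction.
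\end{proof}

\subsection{Spherical maps}
Let $f:G'\to G$ be a digraph map. For any sequence $\sigma=[x_0,\dots,x_p]$ in $G$, let $K(\sigma)$ be the layered complex with $V_i:=f^{-1}(x_i)$ and
\[
E_i:=\begin{cases}\{(v,v')\in V_{i-1}\times V_i:v\aeq v'\}&\text{if }x_{i-1}\aeq x_i,\\ V_{i-1}\times V_i&\text{otherwise.}\end{cases}
\]
We call $f$ \emph{spherical} if $K(\sigma)$ is spherical for every walk $\sigma$ in $G$. Taking joins, we see that $K(\sigma)$ is then spherical for every sequence $\sigma$.

\begin{theorem}[Fiber theorem]\label{thm:fiber}
If $f:G'\to G$ is spherical, then $f_\#:H_p(G')\to H_p(G)$ is an isomorphism for every $p\in\Z_+$.
\end{theorem}

\begin{proof}
We use the method of acyclic carriers. Simplices are oriented by the order of their layers, and $C_\bullet$ denotes augmented simplicial chains. Listing the vertices of a simplex in order and forgetting their layers defines a chain map $\rho$ into $\Lambda_\bullet(G')$. The complexes attached to the empty sequence consist of the empty simplex.

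\begin{claim}\label{cl:section}
There is a chain map $S:\Lambda_\bullet(G)\to\Lambda_\bullet(G')$ with $f_*S=\id$ and $SW_p(G)\subseteq W_p(G')$.
\end{claim}
\begin{proof}
Skipping the $i$th layer gives an inclusion $\iota_i:K(d_i\sigma)\to K(\sigma)$, because every constraint of $K(\sigma)$ that avoids this layer is also a constraint of $K(d_i\sigma)$. We choose chains $S_\sigma\in C_p(K(\sigma))$, starting with the empty simplex for $p=-1$, such that
\[
\p S_\sigma=\sum_{i=0}^p(-1)^i\iota_iS_{d_i\sigma}.
\]
By induction and the simplicial identities, the right side is a $(p-1)$-cycle. It is a boundary because $K(\sigma)$ is spherical, so the choice is possible. Then $S\sigma:=\rho S_\sigma$ defines a chain map. If $\sigma$ is a walk, then each $p$-simplex of $K(\sigma)$ is a walk in $G'$, so $S\sigma\in W_p(G')$.

Collapsing each layer to a point sends $S_\sigma$ to a multiple of the standard simplex $[p]$. By induction, the boundary of this multiple is $\p[p]$, so the multiple is $1$. Hence $f_*S\sigma=\sigma$.
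\end{proof}

To compare $Sf_*$ with the identity, let $\tau=[y_0,\dots,y_p]$ be a sequence in $G'$. Define a complex $P(\tau)$ by placing a copy of $f^{-1}(f(y_i))$ at each position $(i,\epsilon)$ of the product poset $[p]\times[1]$. A simplex is a choice of one vertex at each position of a chain in this poset. We require $v\aeq v'$ whenever $v$ and $v'$ are chosen at
\begin{itemize}
\item positions $(i,0)$ and $(i,1)$, or
\item positions $(i-1,\epsilon)$ and $(i,\epsilon)$, where $y_{i-1}\aeq y_i$.
\end{itemize}
There are no other constraints.

\begin{claim}\label{cl:prism}
$\wt H_j(P(\tau))=0$ for $j\le p$.
\end{claim}
\begin{proof}
The maximal chains of $[p]\times[1]$ are
\[
c_k=\{(0,0)<\dots<(k,0)<(k,1)<\dots<(p,1)\},\qquad k\in[p].
\]
The part of $P(\tau)$ lying over any chain is a layered complex. Cutting it at the steps on which no constraint was imposed exhibits it as a join of complexes $K(\sigma)$ for walks $\sigma$ in $G$. It is therefore spherical. In particular, the part $P_k$ over $c_k$ has no homology in dimensions $\le p$. For $k\ge1$, the intersection $P_k\cap(P_0\cup\dots\cup P_{k-1})$ is the part over $c_k\setminus\{(k,0)\}$, and so has no homology in dimensions $\le p-1$. Now apply the Mayer--Vietoris sequence for $k=1,\dots,p$.
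\end{proof}

\begin{claim}\label{cl:htpy}
There are linear maps $F:\Lambda_p(G')\to\Lambda_{p+1}(G')$ with $\p F+F\p=Sf_*-\id$ and $FW_p(G')\subseteq W_{p+1}(G')$.
\end{claim}
\begin{proof}
As before, skipping the index $i$ gives an inclusion $\iota_i:P(d_i\tau)\to P(\tau)$. The sequence $\tau$ determines a simplex $\tau^0$ of $P(\tau)$ over $[p]\times\{0\}$. Since $y_{i-1}\aeq y_i$ implies $f(y_{i-1})\aeq f(y_i)$, the complex $K(f_*\tau)$ embeds in $P(\tau)$ over $[p]\times\{1\}$. Let $\tau^1$ be the image of $S_{f_*\tau}$. For $\epsilon=0,1$ we have $\p\tau^\epsilon=\sum_i(-1)^i\iota_i(d_i\tau)^\epsilon$.

Starting with $0$ for $p=-1$, we choose $F_\tau\in C_{p+1}(P(\tau))$ such that
\[
\p F_\tau=\tau^1-\tau^0-\sum_{i=0}^p(-1)^i\iota_iF_{d_i\tau}.
\]
By induction and the simplicial identities, the right side is a $p$-cycle, and it is a boundary by Claim \ref{cl:prism}. Put $F\tau:=\rho F_\tau$. Applying $\rho$ gives the homotopy formula. If $\tau$ is a walk, then every step of every maximal chain is constrained. So every $(p+1)$-simplex of $P(\tau)$ is a walk in $G'$.
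\end{proof}

By Proposition \ref{prop:walks} and Claim \ref{cl:section}, $S$ induces a right inverse of $f_\#$. By Claim \ref{cl:htpy}, it is also a left inverse.
\end{proof}

\section{Stability of Persistent Path Homology}\label{sec:stab}

Let $R$ be a correspondence between networks $X$ and $Y$. For $s,t\in\R_+$, define a digraph $Z^{s,t}$ with vertex set $R$ by
\[
(x,y)\aeq(x',y')\iff A_X(x,x')\le s\ \text{ and }\ A_Y(y,y')\le t.
\]
The projections $f:Z^{s,t}\to\G_X^s$ and $g:Z^{s,t}\to\G_Y^t$ are digraph maps. We identify the fiber $f^{-1}(x)$ with $R(x)$.

\begin{proposition}\label{prop:inter}
Let $\eta\ge0$. Suppose that $f:Z^{s,s+\eta}\to\G_X^s$ and $g:Z^{t+\eta,t}\to\G_Y^t$ are spherical for all $s,t\in\R_+$. Then $\db(\dgm_p(X),\dgm_p(Y))\le\eta$ for every $p\in\Z_+$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:fiber}, we may define
\begin{align*}
\varphi_s&:H_p(\G_X^s)\xrightarrow{f_\#^{-1}}H_p(Z^{s,s+\eta})\xrightarrow{g_\#}H_p(\G_Y^{s+\eta}),\\
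\psi_t&:H_p(\G_Y^t)\xrightarrow{g_\#^{-1}}H_p(Z^{t+\eta,t})\xrightarrow{f_\#}H_p(\G_X^{t+\eta}).
\end{align*}
These maps commute with the structure maps, because projections commute with inclusions. Let $z\in H_p(Z^{s,s+\eta})$, and let $z'$ be its image in $H_p(Z^{s+2\eta,s+\eta})$. Then $g_\#z=g_\#z'$, so
\[
\psi_{s+\eta}\varphi_s(f_\#z)=\psi_{s+\eta}(g_\#z')=f_\#z'.
\]
This is the image of $f_\#z$ under the structure map of $\mathcal H_p(X)$. The other composite is treated symmetrically. Thus $\mathcal H_p(X)$ and $\mathcal H_p(Y)$ are $\eta$-interleaved, and algebraic stability applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $R$ with $\eta:=\dis_3(R)=2\dk3(X,Y)$. Let $[x_0,\dots,x_l]$ be a walk in $\G_X^s$, and let $a,b\in R(x_{i-1})$ and $c\in R(x_{i+1})$. Definition \ref{def:dk} provides $v\in R(x_i)$ with
\[
A_Y(a,v),\,A_Y(b,v)\le A_X(x_{i-1},x_i)+\eta\le s+\eta,\qquad A_Y(v,c)\le A_X(x_i,x_{i+1})+\eta\le s+\eta.
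\]
At the ends of the walk there are fewer constraints, and the same argument applies. This is condition (T), so $f:Z^{s,s+\eta}\to\G_X^s$ is spherical by Proposition \ref{prop:three}. By symmetry, so is $g:Z^{t+\eta,t}\to\G_Y^t$. The theorem follows from Proposition \ref{prop:inter}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:missing}(1)]
Let $\eta$ be the distortion of $R$ as a correspondence between $X$ and $Y$. For $(x,y),(x',y')\in R$ we have
\begin{align}
A_X(x,x')&\le\wt A(y,y')+\eta&&\text{always},\label{eq:down}\\
\wt A(y,y')&\le A_X(x,x')+\eta&&\text{if }(y,y')\in J.\label{eq:up}
\end{align}
Now regard $R$ as a correspondence between $X$ and $\wt Y$. By \eqref{eq:up}, each of the three constraints in Definition \ref{def:dk} excludes fewer than a third of the points of $R(x)$, so some point satisfies all three. With the two networks exchanged, \eqref{eq:down} shows that no point is excluded. Hence $2\dk3(X,\wt Y)\le\eta$, and Theorem \ref{thm:main} applies.
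\end{proof}

\section{Randomly Missing Weights}\label{sec:random}

When $mq^3$ is small, most triples of constraints may have no solution. In that range we replace Proposition \ref{prop:three} by a spectral argument.

\subsection{A spectral criterion}
The following is a version of Garland's method \cite{Garland}. Its constants do not depend on the number of layers, because only neighboring layers interact. This is in the spirit of the cosine matrix criterion of \cite{GO}.

Given a layered complex, introduce a symbol $*$ for an absent vertex. Put $V_i^*:=V_i\cup\{*\}$ and $V_{-1}^*=V_{p+1}^*:=\{*\}$. A \emph{weighting} consists of functions $w_i:V_{i-1}\times V_i\to\R_+$ that vanish outside $E_i$. For $0\le i\le p+1$, we set $w_i:=1$ whenever an argument is $*$.

\begin{proposition}\label{prop:spectral}
A layered complex with nonempty layers is spherical over fields of characteristic zero if it has a weighting with the following properties.
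\begin{itemize}
\item[(S1)] For $0\le i\le p$, $a\in V_{i-1}^*$ and $c\in V_{i+1}^*$,
\[
\frac1{|V_i|}\sum_{v\in V_i}w_i(a,v)w_{i+1}(v,c)>\frac12.
\]
\item[(S2)] For $0\le i<p$, $a\in V_{i-1}^*$ and $d\in V_{i+2}^*$, the $V_i\times V_{i+1}$ matrix
\[
M(b,c):=\sqrt{\frac{w_i(a,b)}{|V_i|}}\;\big(w_{i+1}(b,c)-1\big)\,\sqrt{\frac{w_{i+2}(c,d)}{|V_{i+1}|}}
\]
has operator norm less than $1/4$.
\end{itemize}
\end{proposition}

\begin{proof}
By universal coefficients it suffices to work over $\R$. The hypotheses are finitely many open conditions. After adding a small multiple of the indicator function of $E_i$ to $w_i$, we may thus assume that $w_i$ is positive on $E_i$. Let $\lambda<1/4$ bound all the norms in (S2).

Write a simplex, possibly empty, as a word $u\in V_0^*\times\dots\times V_p^*$, and put $u_{-1}=u_{p+1}=*$. Let $u^{i\to v}$ be the word obtained by putting $v$ in position $i$. The function
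\[
\mu(u):=\prod_{i:\,u_i\ne*}|V_i|^{-1}\prod_{i=1}^pw_i(u_{i-1},u_i)
\]
is positive exactly on simplices. Give the augmented cochains the inner product $\sum_u\mu(u)\phi(u)\phi'(u)$. Put $\epsilon_i(u):=(-1)^{|\{j<i:\,u_j\ne*\}|}$. The coboundary is $D=\sum_iD_i$, where $D_i$ and its adjoint are given by
\begin{align*}
D_i\phi(u)&=\epsilon_i(u)\,\phi(u^{i\to*})&&\text{if }u_i\ne*,\\
D_i^*\phi(u)&=\frac{\epsilon_i(u)}{|V_i|}\sum_{v\in V_i}w_i(u_{i-1},v)\,w_{i+1}(v,u_{i+1})\,\phi(u^{i\to v})&&\text{if }u_i=*,
\end{align*}
and are zero otherwise. With $\Delta_{ij}:=D_i^*D_j+D_jD_i^*$, we have
\[
\|D\phi\|^2+\|D^*\phi\|^2=\sum_{i,j}\langle\Delta_{ij}\phi,\phi\rangle.
\]
Let $n_i$ be the norm of the restriction of $\phi$ to $\{u:u_i=*\}$. By (S1),
\[
\langle\Delta_{ii}\phi,\phi\rangle\ge\|D_i\phi\|^2\ge\tfrac12n_i^2.
\]

Let $i\ne j$. Then $\Delta_{ij}\phi(u)=0$ unless $u_i=*$ and $u_j\ne*$. For such $u$, both $D_i^*D_j\phi(u)$ and $D_jD_i^*\phi(u)$ are weighted sums of the values $\phi(u^{i\to v,\,j\to*})$ over $v\in V_i$, and their signs are opposite. If $|i-j|\ge2$, the weights agree, so $\Delta_{ij}=0$. If $j=i+1$, we obtain
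\[
\Delta_{i,i+1}\phi(\dots,a,*,c,d,\dots)=-\sum_{b\in V_i}\frac{w_i(a,b)}{|V_i|}\big(w_{i+1}(b,c)-1\big)\,\phi(\dots,a,b,*,d,\dots).
\]
For each simplex $u=(\dots,a,*,*,d,\dots)$ with gaps in positions $i$ and $i+1$, define vectors $\alpha_u(b):=(\sqrt\mu\,\phi)(u^{i\to b})$ and $\beta_u(c):=(\sqrt\mu\,\phi)(u^{i+1\to c})$. Then $\langle\Delta_{i,i+1}\phi,\phi\rangle=-\sum_u\alpha_u^\top M_u\beta_u$, where $M_u$ is the matrix in (S2) for $a,d$. By the Cauchy--Schwarz inequality, this has absolute value at most $\lambda n_in_{i+1}$. Since $\Delta_{i+1,i}=\Delta_{i,i+1}^*$, we conclude that
\[
\|D\phi\|^2+\|D^*\phi\|^2\ge\tfrac12\sum_in_i^2-2\lambda\sum_{i<p}n_in_{i+1}\ge\big(\tfrac12-2\lambda\big)\sum_in_i^2.
\]
If $\phi$ has degree less than $p$, then each word in its support contains a $*$, so $\sum_in_i^2\ge\|\phi\|^2$. Thus there are no nonzero harmonic cochains in these degrees.
\end{proof}

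\subsection{Stability under random observation}
We use the matrix Bernstein inequality \cite[Theorem 1.6]{Tropp}. It states that if $M$ is a finite sum of independent centered $n_1\times n_2$ random matrices, each of norm at most $\kappa$, and if $\|\mathbb EMM^\top\|$ and $\|\mathbb EM^\top M\|$ are at most $\nu$, then
\[
\mathbb P(\|M\|\ge t)\le(n_1+n_2)\exp\Big(-\frac{t^2/2}{\nu+\kappa t/3}\Big).
\]

\begin{proof}[Proof of Theorem \ref{thm:missing}(2)]
Put $\eta:=\dis(R)$. We apply Proposition \ref{prop:inter} to $X$ and $\wt Y$. By \eqref{eq:down}, every step of every layered complex for $g:Z^{t+\eta,t}\to\G_{\wt Y}^t$ is free, so $g$ is spherical. By \eqref{eq:up}, the layered complex for $f:Z^{s,s+\eta}\to\G_X^s$ over a walk $[x_0,\dots,x_p]$ has
\[
V_i=R(x_i),\qquad E_i\supseteq J\cap(V_{i-1}\times V_i).
\]
It remains to show that, with probability at least $1-1/n$, all complexes of this form are spherical.

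Let $r:=q/6$. Let $J_0,J_1,J_2$ be independent random subsets of $Y\times Y$, each containing every ordered pair, diagonal or not, independently with probability $r$. Their union contains $(y,y')$ or $(y',y)$ with probability at most $q$. So in either model we may couple them with $J$ in such a way that $J_0\cup J_1\cup J_2\subseteq J$.

Suppose first that $mq^3\ge C\log n$. Given $x\in X$ and $a,b,c\in Y$, the probability that no $v\in R(x)$ has $(a,v)\in J_0$, $(b,v)\in J_1$ and $(v,c)\in J_2$ is at most $e^{-mr^3}$. Outside an event of probability $n^4e^{-mr^3}$, all the complexes therefore satisfy (T). For large $C$ this probability is at most $1/n$, and Proposition \ref{prop:three} applies.

Now suppose that $\K$ has characteristic zero and $mq^2\ge C\log n$. On $V_{i-1}\times V_i$, let $w_i$ be $1/r$ times the indicator function of $J_{i\bmod3}$. Any three consecutive weight functions are then independent. An instance of (S1) or (S2) is determined by $i\bmod3$, at most two points of $X$, and two elements of $Y\cup\{*\}$. So over all walks of all lengths there are at most $3n^2(n+1)^2$ instances of each condition.

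The quantity in (S1) is a binomial variable divided by its mean, and this mean is at least $mr^2$. By the Chernoff bound, an instance of (S1) fails with probability at most $e^{-mr^2/8}$.

For (S2), let $B:=\{b\in V_i:w_i(a,b)>0\}$ and $B':=\{c\in V_{i+1}:w_{i+2}(c,d)>0\}$. Their expected sizes $\beta,\beta'$ are at least $mr$. Outside an event of probability $2e^{-mr/3}$, we have $|B|\le2\beta$ and $|B'|\le2\beta'$. Condition on such $B,B'$. The entries of $M$ vanish outside $B\times B'$, and on $B\times B'$ they are the independent centered variables $(w_{i+1}(b,c)-1)/\sqrt{\beta\beta'}$. Each has absolute value at most $1/(r\sqrt{\beta\beta'})$ and variance at most $1/(r\beta\beta')$. Writing $M$ as a sum of matrices with one entry each, we may therefore take $\kappa=1/(mr^2)$ and $\nu=2/(mr^2)$. This gives
\[
\mathbb P\big(\|M\|\ge\tfrac14\;\big|\;B,B'\big)\le2n\,e^{-mr^2/70}.
\]
For large $C$, a union bound shows that all instances of (S1) and (S2) hold with probability at least $1-1/n$. Proposition \ref{prop:spectral} completes the proof.
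\end{proof}

\section{Examples Showing Sharpness}\label{sec:examples}

\subsection{Two points and one third}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Build a digraph $G'$ in levels. Level $0$ is the directed triangle $T$ with edges $0\to1\to2\to0$. For $1\le j\le p-1$, level $j$ consists of two nonadjacent vertices $u_j,u_j'$. Each vertex has an edge to every vertex of every higher level. Let $G$ be obtained from $G'$ by collapsing $T$ to a vertex $o$. Since $o\aeq x$ for all $x$, we have $H_p(G)=0$.

\begin{claim}
$H_p(G')\ne0$.
\end{claim}
\begin{proof}
The chain
\[
z:=([0,1]+[1,2]+[2,0])\cdot(u_1-u_1')\cdots(u_{p-1}-u_{p-1}')
\]
is a cycle in $W_p(G')$. Let $\theta$ be the functional on $\Lambda_p$ that equals $1$ on the sequences $[t_0,t_1,u_1,\dots,u_{p-1}]$ with $t_0,t_1\in T$ and $t_0>t_1$, and equals $0$ on all other sequences. Then $\theta(z)=1$.

Suppose a walk $\tau$ has a face on which $\theta$ is nonzero. Then $\tau$ either repeats some $u_j$, in which case the two relevant faces cancel, or has the form $[t_0,t_1,t_2,u_1,\dots,u_{p-1}]$ with all $t_i\in T$. In the latter case,
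\[
\theta(\p\tau)=\mathbf 1_{t_1>t_2}-\mathbf 1_{t_0>t_2}+\mathbf 1_{t_0>t_1}.
\]
This vanishes if $t_0=t_1$ or $t_1=t_2$, and also for the remaining walks $012$, $120$ and $201$. Thus $\theta$ vanishes on $\p W_{p+1}$, and $z$ is not a boundary.
\end{proof}

Define $X$ from $G$, and $\wt Y$ from $G'$, by giving weight $1$ to edges and weight $L$ to all other pairs of distinct vertices. Let $J$ omit exactly the three reversed edges of $T$, and obtain $Y$ from $\wt Y$ by giving these three pairs weight $1$. Let $R$ be the graph of the collapsing map.

As a correspondence between $X$ and $Y$, $R$ has distortion $1$. Each set in Theorem \ref{thm:missing}(1) is empty or consists of one of the three points of $R(o)$. Two such sets cannot cover $R(o)$, so \eqref{eq:down} and \eqref{eq:up} give $2\dk2(X,\wt Y)\le1$. Both filtrations are discrete for $\delta<1$ and complete for $\delta\ge L$. Hence $\dgm_p(X)$ is empty, while $\dgm_p(\wt Y)$ consists of one or more copies of $(1,L)$. Their bottleneck distance is $(L-1)/2$.
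\end{proof}

\begin{remark}
The factor $2$ in Theorem \ref{thm:main} is also optimal for each $p\ge1$. Add $t\in(0,(L-1)/2]$ to all off-diagonal weights of $\wt Y$. The diagram moves by exactly $t$, and the two networks satisfy $2\dk3\le2\dn\le t$.
\end{remark}

\subsection{Sparse observations}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Put $k:=\lceil3\log_2m\rceil$. Let $G$ have the four levels $\{a,a'\}$, $\{b_i\}$, $\{c_i\}$, $\{d,d'\}$, numbered $0$ to $3$, where $i\in\Z/k$. Its edges are
\[
a,a'\to b_i,\qquad b_i\to c_i,c_{i+1},\qquad c_i\to d,d'.
\]
The two middle levels form a $2k$-gon. The chain
\[
(a-a')\cdot\sum_i\big([b_i,c_i]-[b_i,c_{i+1}]\big)\cdot(d-d')
\]
is a nonzero allowed cycle, and $\mathcal A_4(G)=0$. So $H_3(G)\ne0$.

Let $X$ have weight $1$ on the edges of $G$ and weight $2L$ on all other pairs of distinct vertices. Then $(1,2L)\in\dgm_3(X)$. Let $Y:=X\times\{1,\dots,m\}$, with projection $f$. Weights between different fibers are copied from $X$, and distinct points of one fiber have weight $1$. The graph $R$ of $f$ has distortion $1$, and $n=(2k+4)m$.

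Define $\wt Y$ by $\wt A:=\max(A_Y,L)$ outside $J$. Then $\G_{\wt Y}^L=\G_Y^1$. The map $f:\G_Y^1\to G$ is spherical, since all steps are free, so it induces an isomorphism on $H_3$.

\begin{claim}
With probability at least $1-8k\,m^{5/2}4^{-k}$, the map $f_\#:H_3(\G_{\wt Y}^1)\to H_3(G)$ is zero.
\end{claim}
\begin{proof}
Let $\omega\in W_3(\G_{\wt Y}^1)$ be a cycle with $\pi f_*\omega\ne0$. Only walks that visit all four levels contribute to $\pi f_*\omega$. So there are $u$ in level $0$ and $v$ in level $3$ for which
\[
\gamma:=\sum_{b,c}\omega(u,b,c,v)\,[b,c]
\]
satisfies $f_*\gamma\ne0$. Here $b$ and $c$ range over levels $1$ and $2$ of $Y$, and $\omega(\cdot)$ denotes a coefficient of $\omega$. No edge skips a level, so the coefficients of $[u,c,v]$ and $[u,b,v]$ in $\p\omega$ are $-\sum_b\omega(u,b,c,v)$ and $\sum_c\omega(u,b,c,v)$. Hence $\p\gamma=0$.

The cycle space of a graph is spanned by its simple cycles. So some simple undirected cycle in the support of $\gamma$ has nonzero image in the $2k$-gon, and therefore has length at least $2k$. Take $2k$ consecutive vertices on it. They are joined by $2k-1$ edges, and each of them is joined to $u$ or to $v$. These $4k-1$ edges lie in $J$ and are distinct as unordered pairs.

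There are $2m$ choices for each of $u$ and $v$, at most $2km$ for the first of the $2k$ vertices, and at most $2m$ for each later one. Since $q\le(4m)^{-1/2}$, the probability that such a configuration exists is at most
\[
k(2m)^{2k+2}q^{4k-1}\le8k\,m^{5/2}4^{-k}.\qedhere
\]
\end{proof}

By the choice of $k$, the event in the claim has probability tending to $1$. On this event the map $H_3(\G_{\wt Y}^1)\to H_3(\G_{\wt Y}^L)$ is zero. The filtration of $\wt Y$ changes only at $1$, $L$ and $2L$, so each point of $\dgm_3(\wt Y)$ is $(1,L)$ or $(L,2L)$. The point $(1,2L)\in\dgm_3(X)$ is at distance at least $L-1$ from both of these and from the diagonal.
\end{proof}

\section{Discussion}

Theorems \ref{thm:main} and \ref{thm:sharp} show that, in each positive dimension, PPH is stable with respect to $\dk{k}$ exactly when $k\ge3$. The restriction to inflations in Theorem \ref{thm:missing} is necessary: lowering one weight between two distant clusters already changes $\dgm_0$ by a large amount, however many points the clusters contain.

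Three questions about missing weights remain open. For random observations, we do not know whether the logarithm in the condition $mq^2\ge C\log n$ can be reduced when $n$ is polynomial in $m$. We also do not know whether this condition suffices in positive characteristic, where we have proved stability only for $mq^3\ge C\log n$. Finally, the example showing that one third is optimal is asymmetric, and we have not determined the optimal fraction for symmetric networks.

\begin{thebibliography}{CCG{\etalchar}09}

\bibitem[AHK21]{AHK}
Y.~Asao, Y.~Hiraoka and S.~Kanazawa, \emph{Girth, magnitude homology, and phase transition of diagonality}, arXiv:2101.09044.

\bibitem[Asa23]{Asao}
Y.~Asao, \emph{Magnitude homology and path homology}, Bull. Lond. Math. Soc. 55 (2023).

\bibitem[BW83]{BW}
A.~Bj\"orner and M.~Wachs, \emph{On lexicographically shellable posets}, Trans. Amer. Math. Soc. 277 (1983), 323--341.

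\bibitem[CCGGO09]{CCGGO}
F.~Chazal, D.~Cohen-Steiner, M.~Glisse, L.~Guibas and S.~Oudot, \emph{Proximity of persistence modules and their diagrams}, Proc. 25th Symposium on Computational Geometry (2009), 237--246.

\bibitem[CHT22]{CHT}
T.~Chaplin, H.~A.~Harrington and U.~Tillmann, \emph{Grounded persistent path homology: a stable, topological descriptor for weighted digraphs}, arXiv:2210.11274.

\bibitem[CM17]{CM}
S.~Chowdhury and F.~M\'emoli, \emph{Persistent path homology of directed networks}, arXiv:1701.00565; Proc. 29th ACM-SIAM Symposium on Discrete Algorithms (2018).

\bibitem[Gar73]{Garland}
H.~Garland, \emph{$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups}, Ann. of Math. 97 (1973), 375--423.

\bibitem[GLMY12]{GLMY}
A.~Grigor'yan, Y.~Lin, Y.~Muranov and S.-T.~Yau, \emph{Homologies of path complexes and digraphs}, arXiv:1207.2834.

\bibitem[GO19]{GO}
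Z.~Grinbaum-Reizis and I.~Oppenheim, \emph{Curvature criterion for vanishing of group cohomology}, arXiv:1912.05839.

\bibitem[Gu18]{Gu}
Y.~Gu, \emph{Graph magnitude homology via algebraic Morse theory}, arXiv:1809.07240.

\bibitem[KK26]{KK}
K.~Kapulkin and K.~Koyanagi, \emph{Stability of persistent path homology of path complexes}, arXiv:2607.26226.

\bibitem[SXZ23]{SXZ}
F.~Sun, S.~Xie and X.~Zhao, \emph{Persistence of sub-chain groups}, arXiv:2310.20259.

\bibitem[Tro12]{Tropp}
J.~A.~Tropp, \emph{User-friendly tail bounds for sums of random matrices}, Found. Comput. Math. 12 (2012), 389--434.

\bibitem[TY21]{TY}
Y.~Tajima and M.~Yoshinaga, \emph{Magnitude homology of graphs and discrete Morse theory on Asao--Izumihara complexes}, arXiv:2110.02458.

\bibitem[Zha24]{Zhang}
S.~Zhang, \emph{Stability of persistent path diagrams}, arXiv:2406.11998.

\end{thebibliography}

\end{document}
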